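\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Free Poisson limits and the spectral gap of random frustration-free Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
One random projection is placed on every edge of a lattice. We prove that, when the local dimension is large, the resulting Hamiltonian has a spectral gap independent of the volume for every relative rank below Shearer's threshold, and is frustrated above it. The proof extends the free Poisson limit of \cite{BK} to projections that partially commute. The same limit shows that the Golod--Shafarevich theorem is asymptotically sharp in every degree.
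\end{quotation}

\section{Introduction}

A sum of local projections is called frustration-free if it has a non-trivial kernel. Its gap is its smallest non-zero eigenvalue. A basic question about such Hamiltonians is whether, for a typical translation-invariant interaction, the gap stays bounded away from zero as the system grows. In the standard model, one draws a uniformly random projection of rank $r$ on $\C^d\otimes\C^d$ and places it on every edge of a chain or a lattice.

The kernel is well understood. A chain is frustration-free if $r\le d^2/4$, and for independent generic projections this bound is exact \cite{MFG}. On other graphs the value $1/4$ is replaced by Shearer's threshold for the Lov\'asz local lemma \cite{Sh,SMLM,HLSZ}.

Much less is known about the gap. Independent random interactions are generically gapless \cite{Mov}, so it matters that one projection is used everywhere. Qubit chains were classified in \cite{BG}. Lemm \cite{Lemm} and Jauslin and Lemm \cite{JL} obtained a gap with positive probability, under restrictions on the rank. Hunter-Jones and Lemm \cite{HL} obtained it with high probability for $r=1$ and large $d$, on all graphs of bounded degree. These results leave open whether a typical interaction is gapped throughout the frustration-free range. We know of no earlier result giving a gap with high probability when $r$ is proportional to $d^2$. In this paper we answer the question for large $d$, at every non-critical value of $r/d^2$.

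Our starting point is the work of Ben Arous and Kargin \cite{BK} on free extreme values. They count rare free events by adding the corresponding projections, and show that the counts converge to a free Poisson random measure. A free Poisson variable of intensity $\lambda<1$ has an atom of mass $1-\lambda$ at zero and no other spectrum below $(1-\sqrt\lambda)^2$. For $\lambda>1$ it is invertible. If the count is read as a Hamiltonian, this is exactly the dichotomy that we seek. However, it can only describe terms that all overlap each other, since disjoint terms commute. We therefore need a free Poisson limit with partial commutation, and a bound on its gap that does not depend on the number of terms.

We work with interactions of any finite range. Each site carries a copy of $\C^d$. There are finitely many \emph{types} $\tau$, each with an arity $m_\tau$ and a rank $r_\tau=r_\tau(d)$, and we assume that
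\begin{equation*}
p_\tau^{(d)}:=r_\tau/d^{m_\tau}\rightarrow p_\tau\in(0,1)\qquad\text{as }d\rightarrow\infty .
\end{equation*}
Let $G_\tau$ be independent $d^{m_\tau}\times r_\tau$ matrices with independent centered complex Gaussian entries of variance $d^{-m_\tau}$. Put $W_\tau=G_\tau G_\tau^*$, and let $P_\tau$ be the projection onto its range. This is a uniformly random projection of rank $r_\tau$.

A \emph{term} $i$ is a type $\tau$ together with an ordered tuple of $m_\tau$ distinct sites. We write $P_i$ and $W_i$ for $P_\tau$ and $W_\tau$ acting on these sites, and $p_i=p_\tau$. For a finite set $S$ of terms, let
\begin{equation*}
H_S=\sum_{i\in S}P_i,\qquad W_S=\sum_{i\in S}W_i .
\end{equation*}
Two terms \emph{overlap} if they share a site. A set of terms is \emph{independent} if no two distinct members overlap.

\begin{definition}
Let $Z_S(p)=\sum_I(-1)^{|I|}\prod_{i\in I}p_i$, where $I$ runs over the independent subsets of $S$. A positive vector $p$ is \emph{admissible} for $S$ if $Z_T(p)>0$ for all $T\subseteq S$. The \emph{intensity} $\lambda(\I)$ of a possibly infinite set $\I$ of terms is the infimum of those $\lambda>0$ for which $p/\lambda$ is admissible for every finite $S\subseteq\I$.
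\end{definition}

Thus Shearer's threshold is $\lambda(\I)=1$. If all terms overlap, then $\lambda(\I)=\sum p_i$. For the chain, $\lambda(\I)=4p$.

\begin{definition}
A set $\I$ of terms is \emph{hyperfinite} if for every $\varepsilon>0$ there are a number $n_0$ and a random partition of $\I$ into blocks of size at most $n_0$, such that each overlapping pair is separated with probability at most $\varepsilon$.
\end{definition}

The translates of finitely many terms on $\mathbb{Z}^D$ form a hyperfinite set. To see this, take a randomly shifted grid of large cubes and group the terms by the cube that contains their first site. For $\lambda<1$ and $\Delta\ge1$, put
\begin{equation*}
\gamma(\Delta,\lambda)=\exp\left(-10\Delta\,(1-\lambda^{1/4})^{-3}\right).
\end{equation*}
Here is the main result.

\begin{theorem}\label{thm_gap}
Let $\I$ be a hyperfinite set of terms, each of which overlaps at most $\Delta$ terms of $\I$, itself included.\newline
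(i) If $\lambda(\I)<\lambda<1$, then almost surely the following holds for all large $d$. For every finite non-empty $S\subseteq\I$, the Hamiltonian $H_S$ is frustration-free and
\begin{equation*}
\gap(H_S)\ge\gamma(\Delta,\lambda)/10 .
\end{equation*}
(ii) If $\lambda(\I)>1$, then there is a finite $S\subseteq\I$ such that, almost surely, the smallest eigenvalue of $H_S$ is bounded away from zero for large $d$.
\end{theorem}

In (i), how large $d$ must be does not depend on $S$. The bound therefore holds in the thermodynamic limit at fixed $d$. It also holds for all subsystems, which is the uniform gap hypothesis under which Gily\'en and Sattath \cite{GS} prepare ground states efficiently. We do not treat small $d$ or the critical case $\lambda(\I)=1$. Without hyperfiniteness we reach only a constant fraction of the threshold (Example \ref{ex_all}).

Theorem \ref{thm_gap} will follow from a limit theorem, whose limit object we now describe. Let $\M_S$ be the monoid generated by $S$ in which non-overlapping terms commute. On $\ell^2(\M_S)$ define isometries $\ell_i\delta_w=\delta_{iw}$, and put
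\begin{equation*}
B_i=\ell_i^*-\sqrt{p_i},\qquad N_i=B_i^*B_i,\qquad Y_S=\sum_{i\in S}N_i .
\end{equation*}
In the vector state of the empty word, $N_i$ is a free Poisson variable of intensity $p_i$. If all terms overlap, then $T\mapsto Y_T$ is the usual Fock space model of a free Poisson random measure on $S$. In general we obtain a mixture of free and classical independence of the kind introduced in \cite{Ml}.

\begin{theorem}\label{thm_limit}
Let $S$ be a finite set of terms.\newline
(i) Almost surely, for every non-commutative polynomial $\Phi$,
\begin{equation*}
\limsup_{d\rightarrow\infty}\left\|\Phi(W_i:i\in S)\right\|\le\left\|\Phi(N_i:i\in S)\right\| .
\end{equation*}
(ii) Suppose that each term overlaps at most $\Delta$ terms of $S$, and that $p/\lambda$ is admissible for $S$ with $\lambda<1$. Then the distribution of $Y_S$ has an atom of mass $Z_S(p)$ at zero, and the rest of the spectrum of $Y_S$ lies in $[\gamma(\Delta,\lambda),\infty)$.
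\end{theorem}

For independent matrices on overlapping tensor factors, convergence in distribution was proved in \cite{CC}, and convergence of norms for GUE matrices in \cite{CGV}. In (i) the same matrix appears in many positions. Our proof shows that the creation parts of the Gaussian matrices nearly satisfy the relations of the $\ell_i$. This is close in spirit to the path-recording method of \cite{MH} and to the use of Toeplitz algebras in \cite{Oz}. The proof of (ii) adapts spectral independence \cite{ALO} and localization schemes \cite{CE} to Viennot's heaps \cite{Vi}. We pass between $W_S$ and $H_S$ by a monotone sandwich, as in \cite{BK}, and from bounded sets to arbitrary ones by Knabe's argument \cite{Kn}.

The limit theorem also has an algebraic consequence. Let $A$ be the quotient of $\C\langle x_1,\ldots,x_d\rangle$ by $r_j$ homogeneous relations of degree $j$, where $j$ runs over a finite non-empty set $J\subseteq\{2,3,\ldots\}$. Golod and Shafarevich \cite{GoS} proved that $A$ can be finite-dimensional only if $1-dt+\sum r_jt^j$ is positive for all $t>0$. For quadratic relations this is asymptotically sharp \cite{Wi}, and so is the resulting bound on the index of nilpotency \cite{IS}. Anick \cite{An} conjectured that a generic quadratic algebra attains the Golod--Shafarevich bound in every degree. We obtain the following result for relations of arbitrary degrees.

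\begin{theorem}\label{thm_GS}
Suppose that $r_j/d^j\rightarrow p_j\in(0,1)$ for $j\in J$, and that $Q(t)=1-t+\sum p_jt^j$ is positive for all $t>0$. Then, for all large $d$, the algebra $A$ with generic relations is finite-dimensional. If the first non-positive Taylor coefficient of $1/Q$ is negative, then for all large $d$ the Hilbert series of $A$ is the series
\begin{equation*}
\Big(1-dt+\sum_{j\in J} r_jt^j\Big)^{-1},
\end{equation*}
cut off just before its first non-positive coefficient.
\end{theorem}

Section \ref{sec_prelim} collects the facts that we need about heaps, isometries and Wishart matrices. In Section \ref{sec_one} we deduce Theorem \ref{thm_gap} from Theorem \ref{thm_limit}. The latter is proved in Section \ref{sec_two}, and Theorem \ref{thm_GS} in Section \ref{sec_three}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Heaps}

The following standard facts can be found in \cite{CF,Vi}. Elements of $\M_S$ are called \emph{heaps}. The $|w|$ occurrences of letters in a heap $w$ are its \emph{pieces}. A piece lies above every overlapping piece to its right, and this generates a partial order. Factorizations $w=xy$ correspond bijectively to down-sets $y$ of this order, and the monoid is cancellative.

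We write $\tp(w)$ for the set of letters of the maximal pieces, and $p^w$ for the product of the $p_i$ over all pieces. A \emph{pyramid} is a heap with exactly one maximal piece, and the letter $\pi$ always denotes a pyramid. The pyramids $\pi$ with $w\in\M_S\pi$ are the down-sets ${\downarrow}e$ generated by the pieces $e$ of $w$. In particular, there are $|w|$ of them.

For $T\subseteq S$, every heap has a unique factorization
\begin{equation}\label{eq_factor}
w=xy,\qquad x\in\M_T,\quad \tp(y)\cap T=\varnothing .
\end{equation}
Here $y$ is the down-set generated by the pieces whose letters are not in $T$. The Cartier--Foata identity states that $\sum_ww$ is the inverse of $\sum_I(-1)^{|I|}I$, where an independent set $I$ is identified with the product of its members. Hence $\sum_wp^w=1/Z_S(p)$ as formal power series.

If $S=T\cup\{i\}$ with $i\notin T$, we write $T'$ for the set of terms in $T$ that do not overlap $i$. Then
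\begin{equation}\label{eq_rec}
Z_S=Z_T-p_iZ_{T'} .
\end{equation}

\begin{lemma}\label{lem_adm}
A vector $p$ is admissible for $S$ if and only if $\sum_{w\in\M_S}p^w<\infty$. If $p$ is admissible for $T$ and $Z_{T\cup\{i\}}(p)>0$, then $p$ is admissible for $T\cup\{i\}$.
\end{lemma}

\textbf{Proof:} If the series converges for $S$, it converges for each subset $T$, and then $Z_T(p)>0$. Now let $S=T\cup\{i\}$. By (\ref{eq_factor}), $Z_{T'}/Z_T$ is a subseries of $1/Z_T$. By (\ref{eq_rec}),
\begin{equation*}
1/Z_S=Z_T^{-1}\sum_{k\ge0}(p_iZ_{T'}/Z_T)^k .
\end{equation*}
So convergence for $T$ and $Z_S(p)>0$ imply convergence for $S$. Both claims follow by induction. QED.

In particular, admissibility is preserved when coordinates of $p$ are decreased.

\begin{lemma}\label{lem_pyr}
Suppose that $z/\rho$ is admissible for $S$, with $\rho<1$. Then for every $i\in S$,
\begin{equation*}
\sum_{\tp(\pi)=\{i\}}z^\pi\le\frac{\rho}{1-\rho},\qquad
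\sum_{\pi\text{ contains }i}z^\pi\le\sum_{\tp(\pi)=\{i\}}|\pi|z^\pi .
\end{equation*}
\end{lemma}

\textbf{Proof:} Let $R_i$ be the first sum and let $T=S\setminus\{i\}$. By (\ref{eq_factor}), $1+R_i=Z_T/Z_S$. Replacing only $z_i$ by $z_i/\rho$ gives an admissible vector, so $z_iZ_{T'}<\rho Z_T$. Hence $Z_S>(1-\rho)Z_T$, which gives the first bound.

By (\ref{eq_rec}), $R_i=-z_i\partial_i\log Z_S$. Therefore $\sum_jz_i\partial_iR_j=\sum_jz_j\partial_jR_i$. The left side is the sum of all $z^\pi$, each multiplied by the number of occurrences of $i$ in $\pi$. The right side is $\sum_{\tp(\pi)=\{i\}}|\pi|z^\pi$. QED.

\subsection{Partially commuting isometries}

We use the following theorem of Crisp and Laca \cite{CL} on Toeplitz algebras of right-angled Artin monoids.

\begin{proposition}\label{prop_CL}
Let $u_i$, $i\in S$, be isometries on a Hilbert space. Suppose that $u_i^*u_j=0$ for distinct overlapping terms, and that $u_j$ commutes with $u_i$ and $u_i^*$ for non-overlapping terms. Then $\ell_i\mapsto u_i$ extends to a $*$-homomorphism of the $C^*$-algebra generated by the $\ell_i$.
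\end{proposition}

\subsection{Kernels and Wishart matrices}

Let $K_S$ be the projection onto $\ker H_S$, and let $\tr$ be the normalized trace. The quantum version of Shearer's lemma \cite{SMLM} states that, for any projections of the given ranks,
\begin{equation}\label{eq_shearer}
\tr K_S\ge Z_S(p^{(d)})\qquad\text{if }p^{(d)}\text{ is admissible for }S .
\end{equation}

The extreme eigenvalues of $G_\tau^*G_\tau$ converge almost surely to $(1\pm\sqrt{p_\tau})^2$, see \cite{HT}. Hence there is $c_0>0$ such that, almost surely for large $d$,
\begin{equation}\label{eq_sandwich}
c_0P_i\le W_i\le4P_i\qquad\text{for all terms }i .
\end{equation}
It follows that $W_S$ and $H_S$ have the same kernel, and that
\begin{equation*}
c_0\gap(H_S)\le\gap(W_S)\le4\gap(H_S).
\end{equation*}

\section{Proof of Theorem 1}\label{sec_one}

In this section we assume Theorem \ref{thm_limit}. It shows that small eigenvalues of $W_S$ tend to zero, but we need them to be exactly zero. We prove this by adding one term at a time.

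Let $p$ be admissible for $T\subseteq S$, and let $k_T$ be the projection onto the kernel of $Y_T$ in $\ell^2(\M_S)$. The factorization (\ref{eq_factor}) splits this space into a tensor product, and the $\ell_j$ with $j\in T$ act on the first factor $\ell^2(\M_T)$. The kernel is given by the equations $\psi(jw)=\sqrt{p_j}\,\psi(w)$ for $j\in T$. Therefore, for heaps factored as in (\ref{eq_factor}),
\begin{equation}\label{eq_kernel}
\langle\delta_{xy},k_T\delta_{x'y'}\rangle=Z_T(p)\sqrt{p^xp^{x'}}\;1_{\{y=y'\}} .
\end{equation}

\begin{lemma}\label{lem_step}
Let $S=T\cup\{i\}$ with $i\notin T$, and let $p$ be admissible for $T$. Put $\zeta=Z_T(p)/Z_{T'}(p)$ and $c_1=(\sqrt\zeta-\sqrt{p_i})^2$.\newline
(i) If $Z_S(p)>0$, then $c_1>0$ and $N_ik_TN_i\ge c_1N_ik_{T'}$.\newline
(ii) If $Z_S(p)<0$, then $c_1>0$ and $k_TN_ik_T\ge c_1k_T$.
\end{lemma}

\textbf{Proof:} Let $w=xy$ be the factorization relative to $T'$. Then $iw=x(iy)$ and $\tp(iy)=\{i\}$, so this is the factorization of $iw$ relative to $T$. By (\ref{eq_kernel}),
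\begin{equation*}
\ell_i^*k_T\ell_i=\zeta\,k_{T'} .
\end{equation*}
By (\ref{eq_rec}), $Z_S(p)$ has the sign of $\zeta-p_i$.

The projection $k_{T'}$ dominates $k_T$ and commutes with $B_i$. So in case (i),
\begin{equation*}
\|k_TB_i^*\psi\|=\|k_T(\ell_i-\sqrt{p_i})k_{T'}\psi\|\ge(\sqrt\zeta-\sqrt{p_i})\|k_{T'}\psi\| .
\end{equation*}
We apply this to vectors $\psi$ in the range of $B_i$. In case (ii), we use $\|\ell_i^*k_T\|=\sqrt\zeta$ to get $\|B_ik_T\psi\|\ge(\sqrt{p_i}-\sqrt\zeta)\|k_T\psi\|$. QED.

\begin{proposition}\label{prop_finite}
Let $S$ be a finite set of terms. The following hold almost surely.\newline
(i) If $p$ is admissible for $S$, then $\liminf_d\gap(W_S)\ge\gap(Y_S)>0$, and $\tr K_S=Z_S(p^{(d)})$ for all large $d$.\newline
(ii) If $\theta p$ is not admissible for $S$ for some $\theta<1$, then the smallest eigenvalue of $H_S$ is bounded away from zero for large $d$.
\end{proposition}

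Here $\gap(Y_S)$ is the infimum of the non-zero spectrum, and $\gap(0)=\infty$.

\textbf{Proof:} By Theorem \ref{thm_limit}(i), the map $N_i\mapsto(W_i)_d$ extends to a unital $*$-homomorphism into the algebra of bounded sequences of matrices modulo null sequences. So inequalities and continuous functions of the $N_i$ carry over to the $W_i$, with errors $o(1)$ in norm. In particular, the spectrum of $W_S$ eventually lies in any given neighborhood of the spectrum of $Y_S$.

(i) Admissibility is an open condition, so $\gap(Y_S)>0$ by Theorem \ref{thm_limit}(ii). It is therefore enough to prove the trace formula and $\liminf\gap(H_S)>0$. We use induction on $|S|$, the empty set being trivial.

Write $S=T\cup\{i\}$. By induction, there is a continuous function $\varphi$ such that $k_T=\varphi(Y_T)$ and $K_T=\varphi(W_T)$ for large $d$. The same is true for $T'$. Lemma \ref{lem_step} then gives
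\begin{equation*}
W_iK_TW_i\ge c_1W_iK_{T'}-o(1).
\end{equation*}
The projection $K_{T'}$ commutes with $W_i$ and $P_i$. By (\ref{eq_sandwich}), $W_i$ restricts to an operator with spectrum in $[c_0,4]$ on the range of $P_iK_{T'}$. Since also $K_T\le K_{T'}$, there is $c_2>0$ such that for large $d$,
\begin{equation*}
c_2P_iK_{T'}\le P_iK_TP_i\le P_iK_{T'} .
\end{equation*}
The matrices $P_iK_TP_i$ and $K_TP_iK_T$ have the same non-zero eigenvalues, with multiplicities. The range projection of the second one is $K_T-K_S$. Hence $\tr(K_T-K_S)=p_i^{(d)}\tr K_{T'}$, and the trace formula follows from (\ref{eq_rec}). We also obtain
\begin{equation}\label{eq_angle}
K_TP_iK_T\ge c_2(K_T-K_S).
\end{equation}
If $K_S\psi=0$, then (\ref{eq_angle}) gives
\begin{equation*}
\sqrt{c_2}\,\|K_T\psi\|\le\|P_iK_T\psi\|\le\|P_i\psi\|+\|(1-K_T)\psi\| .
\end{equation*}
Moreover, $\|(1-K_T)\psi\|^2\le\langle\psi,H_T\psi\rangle/\gap(H_T)$. Thus $\|\psi\|^2\le C\langle\psi,H_S\psi\rangle$ with $C$ independent of $d$, as required.

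(ii) By increasing $\theta$ slightly, we may assume that $Z_T(\theta p)\ne0$ for all $T\subseteq S$. Keep only the first $\lfloor\theta r_\tau\rfloor$ columns of each $G_\tau$, and replace $S$ by a minimal subset for which $\theta p$ is not admissible. Both operations decrease $H_S$. After renaming $\theta p$ as $p$, we have $S=T\cup\{i\}$, where $p$ is admissible for $T$ and $Z_S(p)<0$. Part (i) for $T$, Lemma \ref{lem_step}(ii) and (\ref{eq_sandwich}) give $K_TP_iK_T\ge c_2K_T$ for large $d$, with some $c_2>0$. So $K_S=0$ and (\ref{eq_angle}) holds, and we conclude as before. QED.

\medskip
\textbf{Proof of Theorem \ref{thm_gap}:} Part (ii) follows from Proposition \ref{prop_finite}(ii). In part (i), we have $p^{(d)}\le p/\lambda$ for large $d$, so every $H_S$ is frustration-free by (\ref{eq_shearer}).

Let $\gamma=\gamma(\Delta,\lambda)$, and take the random partition for $\varepsilon=\gamma/(10\Delta)$. Up to renaming the sites, $\I$ has only finitely many subsets $U$ of size at most $n_0$. Renaming does not change the spectrum of $H_U$. By Theorem \ref{thm_limit}(ii), Proposition \ref{prop_finite}(i) and (\ref{eq_sandwich}), almost surely for large $d$ all these subsets satisfy $H_U^2\ge(\gamma/5)H_U$.

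Now let $S\subseteq\I$ be finite, and let $U$ run over its intersections with the blocks. We have $P_iP_j\ge0$ for non-overlapping terms, and $P_iP_j+P_jP_i\ge-(P_i+P_j)$ always. Therefore
\begin{equation*}
H_S^2\ge\sum_UH_U^2-\sum_{\{i,j\}}(P_i+P_j),
\end{equation*}
where the last sum is over the overlapping pairs in $S$ that are separated. Averaging over the partition gives
\begin{equation*}
H_S^2\ge(\gamma/5-\varepsilon\Delta)H_S=(\gamma/10)H_S .
\end{equation*}
QED.

\begin{example}
Chains and trees
\end{example}

Let there be one type, of arity two, and let $\I$ consist of the edges of the $k$-regular tree, oriented in any way. The chain is the case $k=2$. Cutting a rooted tree at every $n$-th level, with a random offset, shows that $\I$ is hyperfinite. The polynomial $Z_S$ counts matchings. For a forest, its first positive zero is the inverse square of the spectral radius. So $\lambda(\I)=4(k-1)p$, and the transition occurs at
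\begin{equation*}
r=\frac{d^2}{4(k-1)} .
\end{equation*}

Ranks $r=o(d^2)$ can be included. Such a projection lies under one whose relative rank tends to an arbitrarily small $p$. For distinct overlapping terms, $B_iB_j^*=p-\sqrt p\,(\ell_i^*+\ell_j)$, so $\|N_iN_j\|=O(\sqrt p)$. Theorem \ref{thm_limit}(i) and (\ref{eq_sandwich}), where $c_0=1/2$ is valid for small $p$, now give $\|P_iP_j\|\rightarrow0$. The inequality $P_iP_j+P_jP_i\ge-\|P_iP_j\|(P_i+P_j)$ then yields a gap of at least $1-o(1)$.

By passing to subsequences, we obtain the following statement. For each $\delta>0$ there is $\gamma'>0$ such that, if $1\le r(d)\le(1-\delta)d^2/4$, then with probability tending to one the chains of all lengths have gap at least $\gamma'$.

\begin{example}\label{ex_all}
All graphs of bounded degree
\end{example}

Let $S$ be the edge set of any finite simple graph of maximal degree $k\ge2$, and let $p\le1/(36k)$. Every $p<1/(4(k-1))$ is admissible by the Heilmann--Lieb theorem \cite{HeL}, so $H_S$ is frustration-free for large $d$.

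Let $S_v$ be the set of edges at a vertex $v$. They all overlap, so $Y_{S_v}$ is an ordinary free Poisson variable. Its gap is at least $(1-\sqrt{kp})^2$, since the row operator $(B_i^*)_{i\in S_v}$ is within $\sqrt{kp}$ of an isometry. By Proposition \ref{prop_finite},
\begin{equation*}
\liminf_d\gap(H_{S_v})\ge\left(\frac{1-\sqrt{kp}}{1+\sqrt p}\right)^2\ge\frac{25}{49}.
\end{equation*}
There are finitely many oriented stars, and $H_S^2\ge\sum_vH_{S_v}^2-H_S$. So almost surely, for large $d$, all graphs of maximal degree $k$ have gap at least $1/50$.

\section{Proof of Theorem 2}\label{sec_two}

\subsection{Gaussian matrices and approximate isometries}

We realize the standard complex Gaussian variables on a bosonic Fock space with vacuum $\Omega$, as $g_{ab}=\alpha_{ab}^*+\beta_{ab}$. Here $a\in\{1,\ldots,d\}^m$ and $b\in\{1,\ldots,r\}$, and the $\alpha_{ab}$ and $\beta_{ab}$ are annihilation operators of distinct modes. Each type has its own modes, and we omit the type from the notation. Then $G=L+M^*$, where
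\begin{equation*}
L=d^{-m/2}\sum_{a,b}|a\rangle\langle b|\,\alpha_{ab}^*,\qquad
M=d^{-m/2}\sum_{a,b}|b\rangle\langle a|\,\beta_{ab}^* .
\end{equation*}
Put $u=-p^{-1/2}LM$. For a term $i$, the operators $L_i$, $M_i$ and $u_i$ act on the sites of $i$ and on the common Fock space. Each term has its own auxiliary space $\C^r$.

The matrix $W$ is invariant under rotations of $\C^r$. These are generated by
\begin{equation*}
J_{bb'}=\sum_a\left(\beta_{ab}^*\beta_{ab'}-\alpha_{ab'}^*\alpha_{ab}\right).
\end{equation*}
The $J_{bb'}$ preserve the number of particles. They commute with the entries of $LM$, $(LM)^*$, $LL^*$ and $M^*M$. Let $\mathcal{F}$ be the space of finite-particle vectors annihilated by all $J_{bb'}$ of all types. It contains $\Omega$. Let $\mathcal{H}_d(q)$ be the tensor product of the site spaces of $S$ with the part of $\mathcal{F}$ that has at most $q$ particles. The operators $u_i$, $u_i^*$ and $W_i$ map $\mathcal{H}_d(q)$ into $\mathcal{H}_d(q+2)$.

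\begin{lemma}\label{lem_rel}
Let $q=O(\sqrt d)$. On $\mathcal{H}_d(q)$, the following identities hold up to $o(1)$ in operator norm:\newline
(i) $u_i^*u_i=1$;\newline
(ii) $W_i=(u_i-\sqrt{p_i})(u_i-\sqrt{p_i})^*$;\newline
(iii) $u_iu_j=u_ju_i$ and $u_i^*u_j=u_ju_i^*$, if $i$ and $j$ do not overlap;\newline
(iv) $u_i^*u_j=0$, if $i\ne j$ overlap.
\end{lemma}

\textbf{Proof:} On the $n$-particle space, an operator $\sum X_{st}\,\alpha_s^*\alpha_t$ is the restriction of a sum of $n$ copies of the one-particle operator $\sum X_{st}\otimes|s\rangle\langle t|$. So its norm is at most $n$ times the norm of the latter. We use this repeatedly.

(i) The commutation relations give
\begin{align*}
L^*L&=1+d^{-m}\sum|b\rangle\langle b'|\,\alpha_{ab'}^*\alpha_{ab},\\
M^*M&=p^{(d)}+d^{-m}\sum|a\rangle\langle a'|\,\beta_{a'b}^*\beta_{ab}.
\end{align*}
In both sums the one-particle operator exchanges two tensor factors, so it has norm one. Thus $L^*L=1+o(1)$ and $M^*M=p+o(1)$ on all vectors with $O(\sqrt d)$ particles. On these vectors $L$, $M$ and their adjoints are uniformly bounded, and (i) follows.

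(ii) We have
\begin{equation*}
MM^*-(L^*L-1)=d^{-m}\sum|b\rangle\langle b'|\,J_{bb'},\qquad [J_{bb'},\alpha_{ab'}]=\alpha_{ab}.
\end{equation*}
Multiply the first identity by $L^*$ on the right. The $J_{bb'}$ vanish on $\mathcal{F}$, and the sum over $b'$ gives a factor $r$. So on $\mathcal{H}_d(q)$,
\begin{equation*}
MM^*L^*=(L^*L-1+p^{(d)})L^* .
\end{equation*}
Hence $uu^*=LL^*+o(1)$. We substitute this in $W=LL^*+LM+(LM)^*+M^*M$.

(iii) The operators $u_i$ and $u_j$ contain only creation operators and act on disjoint sites, so they commute. Also $L_i^*M_j=M_jL_i^*$ and $M_i^*L_j=L_jM_i^*$. Each of the differences $L_i^*L_j-L_jL_i^*$ and $M_i^*M_j-M_jM_i^*$ is zero if the types differ. Otherwise it is $d^{-m}$ times an exchange of tensor factors. This proves (iii).

(iv) It is enough to show that $L_i^*L_j=o(1)$. Let the arities be $m$ and $m'$, and let the terms share $h\ge1$ sites. Put the creation operators to the left. The one-particle operator of the resulting normally ordered part is
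\begin{equation*}
d^{-(m+m')/2}\sum|b\rangle\langle b'|\otimes\langle a|_i\,|a'\rangle_j\otimes|a'b'\rangle\langle ab| .
\end{equation*}
The factor $\langle a|_i\,|a'\rangle_j$ vanishes unless $a$ and $a'$ agree on the shared sites. If they agree, it equals $|a_0'\rangle\langle a_0|$, where $a_0$ and $a_0'$ are the remaining coordinates. So the sum is the tensor product of an exchange in $b,b'$, the identity in the shared coordinates, and the rank-one operator $\sum|a_0'a_0'\rangle\langle a_0a_0|$. Its norm is $d^{(m+m')/2-h}$. The normally ordered part is therefore $O(\sqrt d\,d^{-h})$.

If the types are equal, there is also the contraction term
\begin{equation*}
d^{-m}\,1_{\C^r}\otimes\sum_a\langle a|_i\,|a\rangle_j .
\end{equation*}
Draw an arrow from $s$ to $t$ if the $s$-th site of $j$ is the $t$-th site of $i$. Each arrow forces $a_s=a_t$, and the arrows split $\{1,\ldots,m\}$ into paths and cycles. A path contributes the identity map from a site used only by $i$ to a site used only by $j$. A cycle contributes a factor $d$. The two tuples are different, so there are at most $m-1$ cycles. The contraction term thus has norm at most $1/d$. QED.

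\medskip
\textbf{Proof of Theorem \ref{thm_limit}(i):} Let $q_d=\lfloor\sqrt d\rfloor$ and fix a free ultrafilter. Take the union, over $C\in\mathbb{N}$, of the ultraproducts of the spaces $\mathcal{H}_d(q_d+C)$, and complete it. By Lemma \ref{lem_rel}, the $u_i$ induce isometries on this Hilbert space that satisfy the relations of Proposition \ref{prop_CL} exactly. The resulting homomorphism sends $N_i$ to the operator induced by $W_i$. Since the ultrafilter is arbitrary,
\begin{equation*}
\limsup_d\left\|\Phi(W)|_{\mathcal{H}_d(q_d)}\right\|\le\|\Phi(N)\| .
\end{equation*}

We may assume that $\Phi$ is self-adjoint and non-constant, by passing to $\Phi^*\Phi$. Let $n$ be the number of sites in $S$ and let $k=\lfloor q_d/(2\deg\Phi)\rfloor$. Fix $\varepsilon>0$, and let $\xi$ run over an orthonormal basis of $(\C^d)^{\otimes n}$. For large $d$, the random matrix $\Phi(W)$ satisfies
\begin{equation*}
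\mathbb{E}\|\Phi(W)\|^{2k}\le\mathbb{E}\operatorname{Tr}\Phi(W)^{2k}
=\sum_\xi\|\Phi(W)^k(\xi\otimes\Omega)\|^2\le d^n\left(\|\Phi(N)\|+\varepsilon\right)^{2k}.
\end{equation*}
So $\|\Phi(W)\|$ exceeds $\|\Phi(N)\|+2\varepsilon$ with probability at most $d^ne^{-c\sqrt d}$, for some $c>0$. The Borel--Cantelli lemma gives the claim for polynomials with coefficients in $\mathbb{Q}+\sqrt{-1}\,\mathbb{Q}$. The general case follows by approximation. QED.

\subsection{A covariance bound for random heaps}

From now on we assume the hypotheses of Theorem \ref{thm_limit}(ii), and we write $\M=\M_S$, $Z=Z_S$ and $\eta=\lambda^{1/4}$. For $0\le t\le1$, define a probability measure on heaps by
\begin{equation*}
\mu_t(w)=Z(tp)\,(tp)^w .
\end{equation*}

\begin{lemma}\label{lem_cov}
Let $0<t\le1$, and let $X$ have distribution $\mu_t$. For every bounded real function $f$ on $\M$,
\begin{equation*}
\sum_\pi(tp)^\pi\left(\mathbb{E}f(X\pi)-\mathbb{E}f(X)\right)^2\le\kappa(t)\Var f(X),
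\qquad \kappa(t)=1+\frac{5\Delta\sqrt t}{(1-\eta)^3}.
\end{equation*}
\end{lemma}

\textbf{Proof:} Put $z=tp$ and $s=1/(\eta\sqrt t)>1$. Let $\chi_\pi$ be the indicator of the event $X\in\M\pi$. This event has probability $z^\pi$, and conditionally on it $X=x\pi$ with $x$ distributed as $\mu_t$. Hence
\begin{equation*}
\Cov(f(X),\chi_\pi)=z^\pi\left(\mathbb{E}f(X\pi)-\mathbb{E}f(X)\right).
\end{equation*}
By duality, it suffices to prove $\Var\left(\sum c_\pi\chi_\pi\right)\le\kappa(t)\sum c_\pi^2z^\pi$ for finitely supported $c$. By the Schur test, this follows from the bound
\begin{equation}\label{eq_schur}
\sum_{\pi'}|\Cov(\chi_\pi,\chi_{\pi'})|\,s^{|\pi'|-|\pi|}\le\kappa(t)\,z^\pi\qquad\text{for every }\pi .
\end{equation}

We say that two heaps \emph{touch} if a letter of one overlaps a letter of the other. Let
\begin{equation*}
\sigma=\max_{i\in S}\sum_{\pi'\text{ touches }i}(sz)^{\pi'} .
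\end{equation*}
We have $sz=\eta\sqrt t\,(p/\eta^2)$, and $p/\eta^4$ is admissible. So Lemma \ref{lem_pyr} gives
\begin{equation*}
\sigma\le\Delta\,\sup_{n\ge1}n(\eta\sqrt t)^n\,\frac{\eta^2}{1-\eta^2}\le\frac{\Delta\sqrt t}{(1-\eta)^2}.
\end{equation*}

If $\pi$ and $\pi'$ do not touch, then $\M\pi\cap\M\pi'=\M\pi\pi'$, and the covariance is zero. If they touch, we bound its absolute value by $z^\pi z^{\pi'}+\mathbb{E}\chi_\pi\chi_{\pi'}$. The first summand contributes to (\ref{eq_schur}) at most
\begin{equation*}
z^\pi\,|\pi|s^{-|\pi|}\sigma\le z^\pi\sigma\,\frac{s}{s-1}.
\end{equation*}
The second contributes
\begin{equation}\label{eq_pieces}
z^\pi\;\mathbb{E}\sum_es^{|{\downarrow}e|-|\pi|},
\end{equation}
where $x$ has distribution $\mu_t$ and $e$ runs over the pieces of $x\pi$ for which ${\downarrow}e$ touches $\pi$.

Fix a word $i_1i_2\cdots i_n$ that represents $\pi$. If $e$ is the piece $i_j$, then ${\downarrow}e$ contains none of the first $j-1$ pieces of this word. So the pieces of $\pi$ contribute at most $\sum_{j\ge1}s^{1-j}=s/(s-1)$ to the sum in (\ref{eq_pieces}).

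Now let $e$ be a piece of $x$, and let $\pi''$ be the pyramid that it generates in $x$. Then $\pi''$ touches $\pi$, since otherwise ${\downarrow}e=\pi''$ would not touch $\pi$. Let $j$ be the first index such that $\pi''$ touches $i_j$. A descending chain of overlapping pieces that starts at $e$ enters $\pi$ at position $j$ or later, and then moves to the right. Therefore
\begin{equation*}
|{\downarrow}e|-|\pi|\le|\pi''|-(j-1).
\end{equation*}
A given pyramid $\pi''$ arises from at most one piece of $x$, and it does so with probability $z^{\pi''}$. So the pieces of $x$ contribute at most $\sum_{j\ge1}s^{1-j}\sigma$ in expectation.

Altogether, the left side of (\ref{eq_schur}) is at most $z^\pi$ times
\begin{equation*}
(1+2\sigma)\frac{s}{s-1}\le\left(1+\frac{2\Delta\sqrt t}{(1-\eta)^2}\right)\left(1+\frac{\sqrt t}{1-\eta}\right)\le\kappa(t).
\end{equation*}
QED.

\subsection{The gap of the limit}

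\textbf{Proof of Theorem \ref{thm_limit}(ii):} By (\ref{eq_kernel}), the kernel of $Y_S$ is spanned by the vector $(\sqrt{p^w})_w$, and the atom has mass $Z(p)$. For $\psi(w)=\sqrt{\mu_1(w)}f(w)$ with $f$ real, we have
\begin{equation*}
\langle\psi,Y_S\psi\rangle=\sum_w\mu_1(w)\sum_{i\in S}p_i\left(f(iw)-f(w)\right)^2=:\mathcal{E}(f).
\end{equation*}
The operator $Y_S$ is real and bounded. So it suffices to prove $\gamma(\Delta,\lambda)\Var_{\mu_1}f\le\mathcal{E}(f)$ for bounded real $f$. We do this by lowering the intensity continuously from $p$ to zero.

Regard $\mu_t$ as an element of the convolution algebra $\ell^1(\M)$. It is a smooth function of $t\in[0,1]$, because $p/\lambda$ is admissible. By the Cartier--Foata identity it is invertible, and $\nu_t=\mu_t^{-1}\mu_1$ is given by
\begin{equation*}
\nu_t(y)=\frac{Z(p)}{Z(tp)}\,p^y\sum_{I\subseteq\tp(y)}(-t)^{|I|}=\frac{Z(p)}{Z(tp)}\,p^y(1-t)^{|\tp(y)|}.
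\end{equation*}
Thus $\nu_t$ is a probability measure. We have $\nu_0=\mu_1$, and $\nu_1$ is concentrated on the empty heap.

Let $\Pi_t=\sum_\pi(tp)^\pi(\pi-1)\in\ell^1(\M)$. A heap $w$ has exactly $|w|$ factorizations of the form $x\pi$. So $t\,d\mu_t/dt$ and $\mu_t\Pi_t$ differ by a multiple of $\mu_t$. Both have total mass zero, and hence
\begin{equation}\label{eq_flow}
t\frac{d\mu_t}{dt}=\mu_t\Pi_t,\qquad t\frac{d\nu_t}{dt}=-\Pi_t\nu_t .
\end{equation}

Put $F_t(y)=\sum_x\mu_t(x)f(xy)$ and
\begin{equation*}
V(t)=\sum_y\nu_t(y)\Var_{\mu_t}f(\,\cdot\,y)=\sum_w\mu_1(w)f(w)^2-\sum_y\nu_t(y)F_t(y)^2 .
\end{equation*}
Then $V(0)=0$ and $V(1)=\Var_{\mu_1}f$. By (\ref{eq_flow}),
\begin{align*}
tV'(t)&=\sum_{y,\pi}\nu_t(y)(tp)^\pi\left[F_t(\pi y)^2-F_t(y)^2-2F_t(y)\left(F_t(\pi y)-F_t(y)\right)\right]\\
&=\sum_y\nu_t(y)\sum_\pi(tp)^\pi\left(F_t(\pi y)-F_t(y)\right)^2 .
\end{align*}
Divide by $t$ and let $t\rightarrow0$. Only the pyramids with one piece remain, so $V'(0)=\mathcal{E}(f)$. On the other hand, Lemma \ref{lem_cov}, applied to each of the functions $f(\,\cdot\,y)$, gives $tV'(t)\le\kappa(t)V(t)$. Gronwall's inequality for $V(t)/t$ now yields
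\begin{equation*}
V(1)\le V'(0)\exp\int_0^1\frac{\kappa(t)-1}{t}\,dt=\frac{\mathcal{E}(f)}{\gamma(\Delta,\lambda)} .
\end{equation*}
QED.

\section{Proof of Theorem 3}\label{sec_three}

Take one type of arity $j$ for each $j\in J$, and use the columns of its Gaussian matrix as the relations of degree $j$. Let $S_n$ consist of the terms given by the intervals in $\{1,\ldots,n\}$ whose length is in $J$. The part of degree $n$ of the ideal of relations is the span of the ranges of the $P_i$, $i\in S_n$. Hence
\begin{equation*}
\dim A_n=d^n\tr K_{S_n}.
\end{equation*}
For each $d$, this dimension takes its generic value on a non-empty Zariski open set, and so almost surely. It is therefore enough to treat Gaussian relations.

Let $z_n=Z_{S_n}(p)$, with $z_0=1$ and $z_n=0$ for $n<0$. An independent set contains at most one interval that ends at $n$. So $z_n=z_{n-1}-\sum_jp_jz_{n-j}$, that is,
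\begin{equation*}
\sum_{n\ge0}z_nt^n=1/Q(t).
\end{equation*}

For $\theta<1$ close to one, the polynomial $1-t+\theta\sum p_jt^j$ still has no positive zero. By Pringsheim's theorem, its reciprocal has a negative Taylor coefficient, say of order $n$. Then $\theta p$ is not admissible for $S_n$, and Proposition \ref{prop_finite}(ii) gives $A_n=0$ for large $d$. The algebra is generated in degree one, so it is finite-dimensional.

Now suppose that $z_0,\ldots,z_{N-1}>0$ and $z_N<0$. For $n<N$, pass from $S_{n-1}$ to $S_n$ by adding the intervals that end at $n$ one at a time. At each step, the value of $Z$ is $z_{n-1}-\sum_{j\in J'}p_jz_{n-j}$ for some $J'\subseteq J$. This is at least $z_n>0$. By Lemma \ref{lem_adm}, $p$ is admissible for $S_n$. Proposition \ref{prop_finite}(i) then gives, for large $d$,
\begin{equation*}
\dim A_n=d^nZ_{S_n}(p^{(d)}),\qquad n<N .
\end{equation*}
The right side is the coefficient of $t^n$ in $(1-dt+\sum r_jt^j)^{-1}$. For large $d$ this coefficient is positive for $n<N$ and negative for $n=N$. Finally, $Z_{S_N}(\theta p)<0$ for $\theta$ close to one, so $A_N=0$ by Proposition \ref{prop_finite}(ii). QED.

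\begin{example}
Relations of a single degree
\end{example}

Let $J=\{m\}$. Then $Q$ is positive on $(0,\infty)$ exactly when
\begin{equation*}
p>\frac{(m-1)^{m-1}}{m^m}.
\end{equation*}
Together with the Golod--Shafarevich theorem, this shows that the least number of relations of degree $m$ that define a finite-dimensional algebra on $d$ generators is asymptotic to $(m-1)^{m-1}m^{-m}d^m$.

For $m=2$ and $p>1/4$, write $2\sqrt p\cos\phi=1$. Then $z_n=p^{n/2}\sin((n+1)\phi)/\sin\phi$. The first non-positive coefficient is zero only if $\phi$ is an integer submultiple of a half-turn. So Anick's conjecture holds over $\C$ for all large $d$ whenever $r/d^2$ tends to a point of $(1/4,1)$ outside the sequence
\begin{equation*}
\frac12,\quad\frac{3-\sqrt5}{2},\quad\frac13,\quad\ldots
\end{equation*}
given by these angles. This sequence decreases to $1/4$.

\begin{thebibliography}{99}

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, Spectral independence in high-dimensional expanders and applications to the hardcore model, FOCS 2020.

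\bibitem{An} D. Anick, Generic algebras and CW complexes, in \emph{Algebraic Topology and Algebraic K-Theory}, Ann. of Math. Stud. 113, 1987.

\bibitem{BK} G. Ben Arous and V. Kargin, Free point processes and free extreme values, arXiv:0903.2672.

\bibitem{BG} S. Bravyi and D. Gosset, Gapped and gapless phases of frustration-free spin-1/2 chains, \emph{J. Math. Phys.} 56 (2015).

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, 1969.

\bibitem{CC} I. Charlesworth and B. Collins, Matrix models for $\varepsilon$-free independence, \emph{Arch. Math.} 116 (2021).

\bibitem{CGV} C.-F. Chen, J. Garza-Vargas and R. van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.

\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, FOCS 2022.

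\bibitem{CL} J. Crisp and M. Laca, On the Toeplitz algebras of right-angled and finite-type Artin groups, \emph{J. Aust. Math. Soc.} 72 (2002).

\bibitem{GS} A. Gily\'en and O. Sattath, On preparing ground states of gapped Hamiltonians: an efficient quantum Lov\'asz local lemma, arXiv:1611.08571.

\bibitem{GoS} E. S. Golod and I. R. Shafarevich, On the class field tower, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964).

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices with complex Gaussian entries, \emph{Expo. Math.} 21 (2003).

\bibitem{HLSZ} K. He, Q. Li, X. Sun and J. Zhang, Quantum Lov\'asz local lemma: Shearer's bound is tight, arXiv:1804.07055.

\bibitem{HeL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} 25 (1972).

\bibitem{HL} N. Hunter-Jones and M. Lemm, Two classes of quantum spin systems that are gapped on any bounded-degree graph, preprint, 2025.

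\bibitem{IS} N. Iyudu and S. Shkarin, Asymptotically optimal $k$-step nilpotency of quadratic algebras and the Fibonacci numbers, \emph{Combinatorica} 37 (2017).

\bibitem{JL} I. Jauslin and M. Lemm, Random translation-invariant Hamiltonians and their spectral gaps, \emph{Quantum} 6 (2022).

\bibitem{Kn} S. Knabe, Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets, \emph{J. Stat. Phys.} 52 (1988).

\bibitem{Lemm} M. Lemm, Gaplessness is not generic for translation-invariant spin chains, \emph{Phys. Rev. B} 100 (2019).

\bibitem{MH} F. Ma and H.-Y. Huang, How to construct random unitaries, STOC 2025.

\bibitem{Ml} W. M{\l}otkowski, $\Lambda$-free probability, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 7 (2004).

\bibitem{Mov} R. Movassagh, Generic local Hamiltonians are gapless, \emph{Phys. Rev. Lett.} 119 (2017).

\bibitem{MFG} R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T. J. Osborne and P. W. Shor, Unfrustrated qudit chains and their ground states, \emph{Phys. Rev. A} 82 (2010).

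\bibitem{Oz} N. Ozawa, Proximality and selflessness for group $C^*$-algebras, preprint, 2025.

\bibitem{SMLM} O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, When a local Hamiltonian must be frustration-free, \emph{Proc. Natl. Acad. Sci. USA} 113 (2016), arXiv:1509.07766.

\bibitem{Sh} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985).

\bibitem{Vi} G. X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, 1986.

\bibitem{Wi} J. Wisliceny, Konstruktion nilpotenter assoziativer Algebren mit wenig Relationen, \emph{Math. Nachr.} 147 (1990).

\end{thebibliography}

\end{document}
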